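\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cd}[1]{\langle #1\rangle}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\bl}{bl}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\erf}{erf}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\begin{center}
{\LARGE\bfseries Planar aggregation and the rate of convergence\\[4pt] to the coalescing Brownian flow}

\vspace{0.2in}
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
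The harmonic measure flow of the Hastings--Levitov model HL$(0)$ converges to the coalescing Brownian flow as the particle diameter $\delta$ tends to $0$. We show that, at a fixed time, the Wasserstein distance between the two flow maps is $O(\delta)$ for every shape of particle, and is exactly of order $\delta$ for slits and discs. The best earlier bound was $\delta^{1/47-o(1)}$. The upper bound is a case of a Berry--Esseen theorem for random compositions of monotone circle maps. For the whole flow, uniformly in both time parameters, we obtain the rate $\delta^{1/7}$ up to a logarithm, and we show that the exponent cannot exceed $6/7$.
\end{abstract}

\section{Introduction}
Attach a particle $P$ of diameter $\delta$ to the closed unit disc $K_0$ at the point $1$. Let $F$ map the exterior of $K_0$ conformally onto the exterior of $K_0\cup P$, fixing $\infty$ with positive derivative there. Conjugate $F$ by independent uniform rotations to obtain maps $F_1,F_2,\dots$, and let $K_n$ be the complement of the range of $F_1\circ\dots\circ F_n$. This increasing sequence of clusters is the aggregation model HL$(0)$. The inverse maps act on the unit circle, and the normalized length of the image of an arc is the harmonic measure of the part of the cluster which has grown from that arc. Norris and Turner \cite{NT08} showed that, with of order $\delta^{-3}$ particles arriving per unit time, this flow $X$ of circle maps converges to the coalescing Brownian flow $\Phi$. They deduced this from a general theorem on flows generated by a small localized disturbance $f$ of the circle.

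In this paper we find the rate of convergence. We attach to each disturbance a length $\ve(f)$, and show that the two flow maps at time $t$ can be coupled so that their expected distance is at most $C\ve(f)/t$ (Theorem \ref{MAIN}). The length $\ve(f)$ is at most a constant multiple of the localization parameter $\lambda(f)$ of \cite{NT08}, so no new hypothesis is needed. For the aggregation model we have $\ve\le C\delta$. We prove a matching lower bound for particles of capacity comparable to $\delta^2$, such as slits and discs, so that the optimal error is exactly of order $\delta$ (Theorem \ref{HL}).

We also couple the entire flows, with error and exceptional probability both of order $\ve^{1/7}$ up to a logarithm (Theorem \ref{WHOLE}). This is a quantitative form of the main theorem of \cite{NT08}. The fixed-time result, and the Koml\'os--Major--Tusn\'ady theorem \cite{KMT} for a single trajectory, suggest that the exponent here should also be $1$. We show that this is false for the aggregation model (Theorem \ref{NOKMT}). The best exponent for uniform approximation of the whole flow therefore lies between $1/7$ and $6/7$. We do not determine it.

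After a review of earlier work, we define the flows in Section \ref{DF}. Section \ref{SM} contains the main tool: the semigroup of $n$ coalescing Brownian motions is smooth up to the collision set, with bounds on its derivatives which do not depend on $n$. Section \ref{TP} treats the motion of two points. The fixed-time estimate is proved in Section \ref{FT} by Lindeberg's replacement method, using a correction of Edgeworth type to avoid a logarithmic loss. The whole flow is treated in Section \ref{WF}, and we return to aggregation in Section \ref{AG}. A reflection construction is deferred to the Appendix.

\section{Review of earlier work}
\subsection{Coalescing Brownian motions and their approximation}
The coalescing Brownian flow goes back to Arratia \cite{A}, and was developed by T\'oth and Werner \cite{TW} and by Fontes, Isopi, Newman and Ravishankar \cite{FINR}. Convergence of disturbance flows, without a rate, was shown in \cite{NT08,NT15}. Chen, Li, Procaccia and Zong \cite{CLPZ} give conditions for convergence in the path-Hausdorff topology. Dorogovtsev and Fomichov \cite{DFo} obtained Wasserstein bounds for Harris flows of compactly supported covariance.

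The closest work to ours is that of Zong \cite{Z}, which builds on a method of Khanin and Li for piecewise constant maps (see the references there). He bounds the expected L\'evy distance at a fixed time by any power less than $1/32$ of a parameter which dominates $\lambda(f)$, under an additional assumption on the rate at which small gaps jump to zero. His proof decouples the trajectories and approximates each one separately. On the circle, we remove the additional assumption and raise the exponent to $1$, in a distance which dominates his. Our method is different.

Our smoothing estimate starts from the reflection principle of Karlin and McGregor \cite{KM}, in its form for the circle \cite{HW}. That reflection can also describe coalescing particles is shown by the determinant formulas of Warren \cite{W} and of \'Sniady and Urb\'an \cite{SU}. We add a version in which only a few chosen particles are made independent, and it is this which gives bounds uniform in $n$. Proposition \ref{COUNT} is a circle version of a known negative correlation bound \cite[Appendix C]{GSW}. The two-point bound in the proof of Theorem \ref{NOKMT} is also known on the line \cite{MRTZ}.

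\subsection{The Hastings--Levitov model}
The model belongs to a family introduced in \cite{HL}. The small-particle limits of its shape, fingers and gaps were found in \cite{NT12}, and the results on fingers and gaps were strengthened in \cite{CLPZ}. For slit particles, Zong \cite[Theorem 1.6]{Z} obtains the rate $\delta^\alpha$, for every $\alpha<1/47$, for the harmonic measure flow at a fixed time. We know of no earlier lower bound of the kind proved here, nor of any rate for the whole flow. The paper \cite{Z} also treats flows on the line, and approximates finitely many fingers at rate $\delta^{1/2}$. We do not address those questions.

\section{Disturbance flows on the circle}\label{DF}
Let $\cD$ be the set of non-decreasing right-continuous maps $f:\R\to\R$ with $f(x+1)=f(x)+1$. Write $\tilde f=f-\id$, write $f^-$ for the left-continuous version of $f$, $\|\cdot\|$ for the supremum norm, and $\cd x$ for the distance from $x$ to $\Z$. Let $d(f,g)$ be the least $r\ge0$ such that
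$$
f(x-r)-r\le g(x)\le f(x+r)+r,\qquad x\in\R.
$$
This is the complete separable metric $d_\cD$ of \cite{NT08}. It follows from the definition that
\begin{equation}\label{MET}
d(f,g)\le\|f-g\|,\qquad \int_0^1|f-g|\le4d(f,g),
\end{equation}
and that $d(f,g)\le m$ if $m<1$ and $f=g$ outside $[x,x+m)+\Z$.

For random variables $A,B$ in $\cD$, or in $\R^n$ with the maximum norm, write $\cW(A,B)$ for the least expected distance over all couplings. By Kantorovich duality, this is the supremum of $|\E\Psi(A)-\E\Psi(B)|$ over $1$-Lipschitz functions $\Psi$.

We recall from \cite{NT08,NT15} the properties of the coalescing Brownian flow $\Phi=(\Phi_{ts}:s<t)$ which we need. It is a family of random elements of $\cD$. Any finite collection of its trajectories consists of standard Brownian motions, which move independently except that a difference freezes on reaching $\Z$. Its restrictions to disjoint time intervals are independent, and its law is invariant under translations of time and space. The right-continuous inverse of $\Phi_{ts}$ has the same law as $\Phi_{ts}$. Finally,
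\begin{equation}\label{WEAK}
\Phi^-_{ut}\circ\Phi^-_{ts}\le\Phi^-_{us}\le\Phi_{us}\le\Phi_{ut}\circ\Phi_{ts},\qquad s<t<u,
\end{equation}
and for fixed times the last inequality is almost surely an equality. We write $\Phi_t=\Phi_{t0}$, and likewise for other flows.

Given $f\in\cD\setminus\{\id\}$, determine $\rho$ by $\rho\int_0^1\tilde f^2=1$ and set $\beta=\rho\int_0^1\tilde f$. Set $f_\theta(x)=\theta+f(x-\theta)$, and let $(\Theta_k:k\in\Z)$ be independent and uniform on $[0,1)$. The \emph{disturbance flow} is
$$
X_{ts}(x)=f_{\Theta_{M_t}}\circ\dots\circ f_{\Theta_{M_s+1}}(x+\beta s)-\beta t.
$$
In the \emph{Poisson} version, which is the L\'evy flow of \cite{NT08}, $M$ is an independent Poisson process of rate $\rho$. In the \emph{lattice} version, $M_t=\lfloor\rho t\rfloor$. Set
$$
a(x)=\rho\int_0^1|\tilde f(z)\tilde f(z+x)|\,dz,\qquad b(x)=\rho\int_0^1\tilde f(z)\tilde f(z+x)\,dz.
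$$
Define $\ve(f)$ to be the least $\ve$ such that, for all $x$,
\begin{equation}\label{LOC}
\|\tilde f\|\le\ve,\qquad a(x)\le\Big(\frac\ve{\cd x}\Big)^{3/4},\qquad |b(x)|\le\ve+\Big(\frac\ve{\cd x}\Big)^{7/4}.
\end{equation}
The parameter $\lambda(f)$ of \cite{NT08} is the least $\lambda$ such that $a\le\lambda$ on $[\lambda,1-\lambda]$. Since $f$ is non-decreasing we have, as in \cite{NT08,NT15},
\begin{equation}\label{CUBE}
(\|\tilde f\|\wedge1)^3\le3/\rho.
\end{equation}

\begin{proposition}\label{LAM}
If $\lambda(f)\le1/12$, then $\ve(f)\le6\lambda(f)$.
\end{proposition}
\begin{proof}
If $\tilde f(z)\ge2\lambda$, then $\tilde f(z+\lambda)\ge\tilde f(z)/2$. If $\tilde f(z)\le-2\lambda$, then $\tilde f(z-\lambda)\le\tilde f(z)/2$. So the set where $|\tilde f|\ge2\lambda$ contributes at most $4a(\lambda)\le1/2$ to $\rho\int\tilde f^2$. Also $\rho(\int|\tilde f|)^2=\int a\le3\lambda$. Hence
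$$
1/2\le2\lambda\rho\int_0^1|\tilde f|\le2\lambda\sqrt{3\lambda\rho}.
$$
Thus $1/\rho\le48\lambda^3$, and \eqref{CUBE} gives $\|\tilde f\|\le6\lambda$. The other two conditions hold because $|b|\le a\le1$ everywhere and $a\le\lambda$ on $[\lambda,1-\lambda]$.
\end{proof}

We treat both versions of the flow through one discrete-time notion. Let $h>0$, and let $\xi$ be a random element of $\cD$ such that the process $\tilde\xi$ is stationary with mean zero. Set now
$$
a(x)=h^{-1}\E|\tilde\xi(0)\tilde\xi(x)|,\qquad b(x)=h^{-1}\E\big(\tilde\xi(0)\tilde\xi(x)\big).
$$
Suppose that $|b(0)-1|\le\ve$ and that \eqref{LOC} holds with $\xi$ in place of $f$. Given independent copies $\xi_k$ of $\xi$, we call $X_t=\xi_{\lfloor t/h\rfloor}\circ\dots\circ\xi_1$ an \emph{$\ve$-chain}. For $\ve\le1/2$ we have $|b|\le a\le2$ and $h\le2\ve^2$.

Given $f$ with $\ve(f)\le\ve\le1/2$, and given $h\le1/\rho$, take $\xi=f_\Theta-\beta h$ with probability $\rho h$, and $\xi=\id-\beta h$ otherwise. Then, in an obvious notation,
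$$
b_\xi=b_f-h\beta^2,\qquad h\beta^2\le\int_0^1b_f\le C\ve,\qquad a_\xi\le a_f+3\int_0^1a_f\le a_f+C\ve^{3/4},
$$
so we obtain a $C\ve$-chain. For $h=1/\rho$ it agrees with the lattice flow up to a shift of size at most $\ve$. As $h\to0$, its map at time $t$ converges in $\cW$ to that of the Poisson flow, since the binomial number of disturbances converges in total variation and second moments stay bounded. So it suffices to prove fixed-time estimates for chains.

From now on we fix $T\ge1$, and $C$ denotes constants depending only on $T$, unless we say otherwise. We write $\ell=\log(1/\ve)$. Since $\|\tilde X_t\|\le1+|\tilde X_t(0)|$ is bounded in $L^2$ for $t\le T$, our upper bounds are trivial unless $\ve$ is small, and we assume in all proofs that it is sufficiently small. Apply Bernstein's maximal inequality to the trajectories from $\lceil1/r\rceil$ equally spaced points, and use monotonicity, to obtain
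\begin{equation}\label{DISP}
\PP\Big(\sup_{s\le t}\|\tilde X_s\|>Cr\Big)\le\frac Cr\exp\Big(-\frac{r^2}{t+\ve r}\Big),\qquad \ve\le r\le1.
\end{equation}
This holds for $\ve$-chains, for disturbance flows with $\ve(f)\le\ve$, and for $\Phi$.

\section{A smoothing property of the coalescing Brownian flow}\label{SM}
Write $N_u(I)$ for the number of jumps of $\Phi_u$ in $I$, and set $N_u=N_u([0,1))$.

\begin{proposition}\label{COUNT}
Let $0<u\le2T$. Then $\Phi_u$ is almost surely a step function, and $\E N_u\ge(\pi u)^{-1/2}$. For $\theta\ge0$ and any interval $I$ of length $|I|\le1$,
$$
\E(1+\theta)^{N_u(I)}\le\exp(C\theta|I|/\sqrt u).
$$
The same bound holds for the number of values of $\Phi_u$ in $I$.
\end{proposition}
\begin{proof}
Cut $I$ into subintervals, and let $Y^j_s$ be the increment of $\Phi_s$ over the $j$th. This is a Brownian motion of rate $2$, absorbed at $0$ and $1$. The probability $p(u,y)$ that such a motion from $y$ is positive at time $u$ is non-decreasing in $y$, and
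$$
\erf\big(y/(2\sqrt u)\big)\le p(u,y)\le y+y/\sqrt{\pi u}.
$$
For $j\ne k$ we have $d[Y^j,Y^k]\le0$. Indeed, while neither is absorbed, their left endpoints have not coalesced with each other, and nor have their right endpoints. By It\^o's formula, the product of the martingales $1+\theta p(u-s,Y^j_s)$ is then a supermartingale, so
$$
\E\prod_j\big(1+\theta1_{\{Y^j_u>0\}}\big)\le\exp(C\theta|I|/\sqrt u).
$$
Refine the partition to obtain the assertions about jumps. The values of $\Phi_u$ are the jump points of its inverse.
\end{proof}

Identify $x\in\R^n$ with the sequence $(x_i:i\in\Z)$ such that $x_{i+n}=x_i+1$. Let $A_n$ be the convex set of non-decreasing such sequences. Elements of $\cD$ act on $A_n$ coordinatewise. For a Borel function $G$ on $A_n$ of at most linear growth, set
$$
U_u(z)=\E\,G(\Phi_u(z)),\qquad z\in A_n.
$$
A \emph{block} of $x\in\R^n$ is a maximal interval of $\Z$ on which $x$ is constant. An \emph{inversion} is a pair of blocks of which the earlier has the greater value. Write $\bl(x)$ and $\inv(x)$ for the numbers of blocks and inversions, counted modulo translation by $n$. Let $B$ be a Brownian motion in $\R^n$, independent of $\Phi$. The following is proved in the Appendix.

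\begin{proposition}\label{KER}
There is a signed kernel $Q$ from $\R^n$ to $A_n$, equal to the identity on $A_n$, with the following properties.
\begin{itemize}
\item[(i)] For all $\theta\in(0,1]$, the total variation $|Q|(x)$ of $Q(x,\cdot)$ is at most $\theta^{-\bl(x)}(1+2\theta)^{\inv(x)}$. Every $y$ in its support satisfies $\min_{j\ge i}x_j\le y_i\le\max_{j\le i}x_j$ for all $i$.
\item[(ii)] Set $\bar U_u(w)=\E\,QG(w+B_u)$. Let $z\in A_n$ and $S\subseteq\{1,\dots,n\}$, and let $w\in\R^n$ agree with $z$ outside $S$. Then $\bar U_u(w)=\E\,QG(x)$, where
$$
x_k=w_k+B^k_u\quad(k\in S),\qquad x_k=\Phi_u(z_k)\quad(k\notin S).
$$
\item[(iii)] We have $\partial_i\partial_k\bar U_u(w)=0$ whenever $i\ne k$ and $w_i-w_k\in\Z$.
\end{itemize}
\end{proposition}

By (i), $QG$ grows at most exponentially, so $\bar U_u$ is real-analytic and $\partial_u\bar U_u=\frac12\Delta\bar U_u$. By (ii) with $S=\emptyset$, it extends $U_u$.

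\begin{proposition}\label{DER}
Let $0<u\le2T$ and $m\ge0$. Suppose that
$$
|G(y)-G(y')|\le m\big(1+|y_i-y_i'|/\sqrt u\big)
$$
whenever $y,y'\in A_n$ differ only in coordinate $i$. Then, for $z\in A_n$ and every multi-index $\alpha$ with $\alpha_i\ge1$,
\begin{equation}\label{D1}
|\partial^\alpha U_u(z)|\le Cmu^{-|\alpha|/2}.
\end{equation}
If $\alpha_i=\alpha_k=1$ for some $k\ne i$, then also
\begin{equation}\label{D2}
|\partial^\alpha U_u(z)|\le Cm\cd{z_i-z_k}u^{-(|\alpha|+1)/2}.
\end{equation}
Here $C$ depends only on $|\alpha|$ and $T$, and in particular not on $n$.
\end{proposition}
\begin{proof}
Let $S=\{k:\alpha_k\ge1\}$. We prove \eqref{D1} for $\bar U_u$ at every $w$ which agrees with $z$ outside $S$ and is within $\sqrt u$ of $z$ in each coordinate. Then \eqref{D2} follows from \eqref{D1} if $\cd{z_i-z_k}\ge\sqrt u$, and from Proposition \ref{KER}(iii) and the mean value theorem otherwise.

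Let $G_0(y)$ be the value of $G$ after $y_i$ is replaced by the point of $[y_{i-1},y_{i+1}]$ nearest to $z_i$. (If $n=1$, take $G_0=G(z)$.) Then $G_0$ does not depend on $y_i$. So its contribution to $\partial_i\bar U_u$ vanishes on $A_n$, and hence everywhere by analyticity. On subtracting $G_0$, we may therefore assume that $|G(y)|\le m(1+|y_i-z_i|/\sqrt u)$.

Let $x$ be as in Proposition \ref{KER}(ii), and set
$$
R=\sqrt u+\max_{k\in S}\big(|B^k_u|+|\Phi_u(z_k)-z_k|\big).
$$
Then $\PP(R>j\sqrt u)\le Ce^{-j^2/C}$. Since $\Phi_u$ is monotone, $x_j\le z_i+R$ for $j\le i$ and $x_j\ge z_i-R$ for $j\ge i$. So $|QG(x)|\le2m|Q|(x)R/\sqrt u$. On differentiating the Gaussian density of $(x_k:k\in S)$, we obtain
\begin{equation}\label{HERM}
|\partial^\alpha\bar U_u(w)|\le Cmu^{-|\alpha|/2}\,\E\big((R/\sqrt u)^{|\alpha|+1}|Q|(x)\big).
\end{equation}

Fix an integer $j\ge1$, set $r=j\sqrt u$, and work on the event $\{R\le r\}$. Almost surely each index in $S+n\Z$ forms its own block, so $\bl(x)\le N_u+2|S|$. Every inversion involves such an index. A block inverted with $k\in S$ either is an index $l\in S+n\Z$ with $|z_l-z_k|\le2r$, or carries a value of $\Phi_u$ in $[z_k-r,z_k+r]$. Let $N^k$ be the number of those values. One such value can be shared by several blocks only when they are separated by indices $l$ of the first kind. Hence
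$$
\inv(x)\le\sum_{k\in S}N^k+C(1+r).
$$
If $r\le1/2$, take $\theta=1$ in Proposition \ref{KER}(i) to obtain $|Q|(x)\le C\prod_{k\in S}3^{N^k}$. If $r>1/2$, then $\inv(x)\le CrN_u$, and we take $\theta=1/(2r)$ to obtain $|Q|(x)\le(Cr)^{N_u+2|S|}$. In both cases Proposition \ref{COUNT}, with H\"older's inequality in the first, gives
$$
\E\big(|Q|(x)^{3/2};R\le j\sqrt u\big)\le\exp(Cj^{3/2}).
$$
By H\"older's inequality again, the expectation in \eqref{HERM} is at most $C\sum_jj^{|\alpha|+1}\exp(Cj^{3/2}-j^2/C)$, which is finite.
\end{proof}

\section{Some estimates for the motion of two points}\label{TP}
Let $X$ be an $\ve$-chain. For $y\in[0,1]$, the \emph{gap} $Y_s=X_s(x+y)-X_s(x)$ is a Markov chain and a martingale in $[0,1]$, and $1-Y$ is also a gap. Its step from $y$ is distributed as $D_y=\tilde\xi(y)-\tilde\xi(0)$, and we write
$$
L\phi(y)=h^{-1}\E\big(\phi(y+D_y)-\phi(y)\big).
$$
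We have $|D_y|\le2\ve$ and, by \eqref{LOC},
\begin{equation}\label{VAR}
h^{-1}\E D_y^2=2(b(0)-b(y))\ge1\qquad\text{if }\cd y\ge2\ve.
\end{equation}
Set $\eta=\ve^5$, and let $\tau$ be the first time that $Y\le\eta$. Call the gap \emph{open} before time $\tau$, and \emph{closed} from then on. The second estimate below shows that monotonicity alone forces small gaps to move quickly.

\begin{proposition}\label{OCC}
For $y\in[0,1]$ and $2\ve\le r\le1/2$,
$$
\E_y\int_0^\infty1_{\{2\ve\le Y_s\le r\}}ds\le4r(y\wedge r),\qquad
\E_y\int_0^\infty1_{\{\eta<Y_s<2\ve\}}ds\le C\ve^2\ell.
$$
\end{proposition}
\begin{proof}
Take $\phi(0)=0$ and $\phi'(y)=(2r-y)^+$. Then $0\le\phi(y)\le2r(y\wedge r)$ and $L\phi\le0$, and $L\phi\le-1/2$ on $[2\ve,r]$ by \eqref{VAR}. The first bound follows from Dynkin's formula.

For the second, take the concave function $\phi(y)=\log(1+y/\eta)$, for which $0\le\phi\le C\ell$ on $[0,1]$. Given $y\in(\eta,2\ve)$, set $w=y+\eta$ and choose an integer $k$ with $2\ve\le ky\le4\ve$. Then $2\ve\le kw\le8\ve$. By stationarity, $D_{ky}/k$ is an average of $k$ variables each distributed as $D_y$. Use concavity, the inequality $\log(1+x)\le x-x^2/4$ on $(-1,1]$, and \eqref{VAR}, to obtain
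$$
hL\phi(y)=\E\log\Big(1+\frac{D_y}w\Big)\le\E\log\Big(1+\frac{D_{ky}}{kw}\Big)\le-\frac h{256\ve^2}.
$$
Now apply Dynkin's formula again.
\end{proof}

Consider the $n$ gaps between consecutive coordinates of a point of $A_n$. Write $\nu_s$ for the number which are open at time $s$, and $\Sigma_s$ for the total length at time $s$ of those which are closed. By optional stopping,
\begin{equation}\label{CLOSED}
\E\,\Sigma_\sigma\le n\eta\qquad\text{for every bounded stopping time }\sigma.
\end{equation}

\begin{proposition}\label{OPEN}
If $n\le2/\ve$ and $\ve^2\ell^4\le s\le T$, then $\E\nu_s^p\le C_ps^{-p/2}$ for all $p\ge1$.
\end{proposition}
\begin{proof}
Suppose first only that $\ve^2\ell^2/2\le s\le T$, and set $r=\sqrt s\wedge(1/2)$. As in \cite[Lemma 3.1]{Z}, a gap which is open at time $s$ has either exceeded $r$ or spent time $s$ in $(\eta,r]$. So
$$
\PP_y(\tau>s)\le y/r+(4ry+C\ve^2\ell)/s.
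$$
The initial gaps sum to $1$, so $\E\nu_s\le C/\sqrt s$, whatever the initial configuration.

Now let $s\ge\ve^2\ell^4$ and $k\le\ell^2$. Then $[0,s]$ contains $k$ consecutive intervals whose common length is a multiple of $h$ and at least $s/(2k)$. A gap open at time $s$ exceeds $\eta$ throughout each of them. Apply the preceding bound and Markov's inequality on each interval in turn to obtain $\PP(\nu_s>C\sqrt{k/s})\le2^{-k}$. Since also $\nu_s\le2/\ve$, the moment bounds follow.
\end{proof}

\section{Rate of convergence at a fixed time}\label{FT}
By a \emph{grouping} we mean a partition of $\Z$ into finite intervals which is invariant under translation by $n$. If there are $k$ groups per period, then the points of $A_n$ which are constant on each group form a copy of $A_k$, and this is preserved by both flows. So Proposition \ref{DER} applies to the restriction of $U_u$, with one coordinate for each group. Whenever a grouping is in force, indices and derivatives refer to these coordinates.

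\begin{proposition}\label{FIN}
Let $\ve\le1/2$, and let $X$ be an $\ve$-chain or a disturbance flow with $\ve(f)\le\ve$. For all $n\ge1$, $z\in A_n$ and $0<t\le T$,
$$
\cW(X_t(z),\Phi_t(z))\le Cn^2\ve.
$$
\end{proposition}
\begin{proof}
We may assume that $X$ is a chain and that $n^2\ve\le1$. Let $G$ be $1$-Lipschitz on $A_n$. Proposition \ref{DER} applies in every coordinate with $m=\sqrt u$.

Define a process $Z$ in $A_n$, with a grouping, as follows. Start from $z$ with singleton groups, and move by the maps $\xi_k$. At time $0$ and after each step, while there are two adjacent groups at distance less than $2\ve$, move the right one onto the left one and unite them. There are fewer than $n$ such mergers in all. The distance between two trajectories has constant mean, so each merger changes the expected final value of $G$, under either flow, by at most $2\ve$. In particular
\begin{equation}\label{MERGE}
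|\E G(Z_t)-\E G(X_t(z))|\le2n\ve.
\end{equation}

Set $\kappa=h^{-1}\E\tilde\xi(0)^3$, so that $|\kappa|\le2\ve$, and set $u_0=n^3\ve^2\le1$. For the current grouping, define
$$
V_u=\frac{\kappa u}6\sum_i\partial_i^3U_u,\qquad \hat U_u=U_u+V_u.
$$
Then $|\partial^\alpha V_u|\le Cn\ve u^{-|\alpha|/2}$ for $0\le|\alpha|\le4$, and
\begin{equation}\label{EDGE}
\partial_u\hat U_u=\frac12\Delta\hat U_u+\frac\kappa6\sum_i\partial_i^3U_u.
\end{equation}
Let $y$ be the current state, and set
$$
J_i=\tilde\xi(y_i),\qquad \Lambda=\sum_{i\ne j}\big(\ve/\cd{y_i-y_j}\big)^{3/4}.
$$
We claim that, for $u_0\le u\le2T-h$,
\begin{equation}\label{STEP}
h^{-1}\big|\E\hat U_u(y+J)-\hat U_{u+h}(y)\big|\le C\big(n^2\ve u^{-1/2}+n^3\ve^2u^{-3/2}+n\ve\Lambda u^{-1}\big).
\end{equation}
The segment from $y$ to $y+J$ lies in $A_n$, and
$$
\sum_i|J_i|\le n\ve\le\sqrt u,\qquad h^{-1}\E\Big(\sum_i|J_i|\Big)^2\le2n+\Lambda.
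$$
Expand $U_u$ to third order and $V_u$ to second order about $y$, take expectations, and divide by $h$. The linear terms vanish. We obtain the right side of \eqref{EDGE}, with the following errors.
\begin{itemize}
\item The quadratic terms of $U_u$ give at most $C(n^2\ve u^{-1/2}+\ve\Lambda u^{-1})$. Here we use \eqref{D1} for $b(0)-1$ and for the first term in the bound \eqref{LOC} on $|b|$, and \eqref{D2} for the second term.
\item The quadratic terms of $V_u$ give at most $Cn\ve u^{-1}(n\ve+\Lambda)$, since $|b|\le a$.
\item The cubic terms of $U_u$ whose indices are not all equal give at most $Cn\ve\Lambda u^{-1}$, since $h^{-1}\E|J_iJ_jJ_k|\le\ve a(y_i-y_j)$.
\item The two remainders give at most $C(n\ve)^2u^{-3/2}(n+\Lambda)$.
\end{itemize}
Finally, the heat equation and \eqref{D1} give $h|\partial_u^2\hat U_u|\le C\ve^2n^2u^{-3/2}$. This proves \eqref{STEP}.

We sum \eqref{STEP} along the process $\hat U_{t+u_0-s}(Z_s)$, for $s\in h\Z\cap[0,t]$. Since $h\le2u_0$, we have $\sum hu^{-1/2}\le C$ and $\sum hu^{-3/2}\le Cu_0^{-1/2}$. So the first two terms contribute at most $Cn^2\ve$. For the third, note that each group sits on one of the original $n$ trajectories, and that distinct groups are at least $2\ve$ apart on the circle. For the gap $Y$ between any two trajectories, Proposition \ref{OCC}, summed over dyadic $r$, gives
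$$
\E\int_0^\infty\big(\ve/\cd{Y_s}\big)^{9/4}1_{\{\cd{Y_s}\ge2\ve\}}ds\le C\ve^2.
$$
By H\"older's inequality, each pair of trajectories therefore contributes at most $C\ve^{2/3}u_0^{-1/3}=C/n$ to $\E\sum h\Lambda u^{-1}$. So the third term also contributes at most $Cn^2\ve$.

At each merger, $U$ changes by at most $2\ve$, and $V$ by at most $Cn\ve$. At the two ends of the time interval we use $|V_u|\le Cn\ve$ and $|U_{u+v}-U_u|\le\sqrt{nv}$, with $v\le3u_0$ and $U_0=G$. All these errors total at most $Cn^2\ve$. Hence $|\E G(Z_t)-U_t(z)|\le Cn^2\ve$, and \eqref{MERGE} completes the proof.
\end{proof}

\begin{theorem}\label{MAIN}
Let $\ve\le1/2$, and let $X$ be an $\ve$-chain or a disturbance flow with $\ve(f)\le\ve$. Then, in the metric space $(\cD,d)$,
$$
\cW(X_t,\Phi_t)\le C\ve/t,\qquad 0<t\le T.
$$
In particular $\cW(X_t,\Phi_t)\le C\lambda(f)/t$ whenever $\lambda(f)\le1/12$.
\end{theorem}
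\begin{proof}
We may assume that $X$ is a chain. If $t\le\ve^{3/4}$, then \eqref{DISP} with $r=\ve^{1/4}$ and the Cauchy--Schwarz inequality give $\E\|\tilde X_t\|+\E\|\tilde\Phi_t\|\le C\ve^{1/4}\le C\ve/t$. So assume that $t>\ve^{3/4}$.

Set $n=\lceil1/\ve\rceil$ and $z_i=i/n$. Given a $1$-Lipschitz function $\Psi$ on $\cD$, let $G(y)$ be its value at the step function equal to $y_i$ on $[i/n,(i+1)/n)$. Then $G$ is $1$-Lipschitz on $A_n$, and $|\Psi(\psi)-G(\psi(z))|\le\ve$ for all $\psi\in\cD$. So it suffices to bound $\E G(X_t(z))-U_t(z)$.

Use the grouping whose groups are separated by the open gaps. If the last open gaps close, continue to treat one of them as open. There are then $k_s=\nu_s\vee1$ groups per period. Let $Z_s$ assign to each index the position, under $X_s$, of the first index in its group. Then $Z_s$ is within $\Sigma_s$ of $X_s(z)$ in each coordinate. Set $t_1=h\lfloor t/(2h)\rfloor$. By \eqref{CLOSED}, replacing $X_{t_1}(z)$ by $Z_{t_1}$ at time $t_1$ changes the expected final value of $G$ by at most $n^2\eta$. Apply Proposition \ref{FIN} from time $t_1$ to the $k_{t_1}$ groups, and then Proposition \ref{OPEN}, to obtain
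\begin{equation}\label{SECOND}
|\E G(X_t(z))-\E U_{t-t_1}(Z_{t_1})|\le n^2\eta+C\ve\,\E k_{t_1}^2\le C\ve/t.
\end{equation}

It remains to follow $U_{t-s}(Z_s)$ for $s\le t_1$. The grouping changes at no more than $n$ stopping times, and a change at time $s$ alters $U$ by at most $2n\Sigma_s$. By \eqref{CLOSED}, the expected total effect is at most $2n^3\eta\le\ve$.

Consider a step from a state $y$ with $k$ groups, with $J$ as before and $t/2\le u\le t$. If $k\ge2$, let $m_i$ be the proportion of indices in group $i$. Moving that group alters the step function only on an interval of length $m_i$ and its translates. So Proposition \ref{DER} applies in coordinate $i$ with $m=m_i$. If $k=1$, it applies with $m_1=\sqrt T$. In both cases $\sum_im_i\le C$. Expand $U_u(y+J)$ to second order, take expectations, and divide by $h$. We obtain $\frac12\Delta U_u(y)$, with the following errors.
\begin{itemize}
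\item The quadratic terms give at most $Ck\ve t^{-3/2}$, by \eqref{D1} and \eqref{D2}, since $|b(0)-1|\le\ve$ and $\cd x|b(x)|\le2\ve$.
\item The terms of the cubic remainder with a repeated index give at most $Ck\ve t^{-3/2}$, by \eqref{D1}.
\item For distinct $i,j,l$ and any $y'$ between $y$ and $y+J$, the bounds \eqref{D1} and \eqref{D2} combine to give
$$
|\partial_i\partial_j\partial_lU_u(y')|\le Cm_it^{-3/2}\big((\cd{y_i-y_j}+2\ve)/\sqrt t\big)^{3/4}.
$$
Also $h^{-1}\E|J_iJ_jJ_l|\le\ve a(y_i-y_j)$ and $a(x)(\cd x+2\ve)^{3/4}\le C\ve^{3/4}$. So these terms give at most $Ck^2\ve t^{-3/2}(\ve/\sqrt t)^{3/4}$.
\end{itemize}
Since moreover $h|\partial_u^2U_u|\le Ck\ve^2t^{-2}$, we have
$$
h^{-1}|\E U_u(y+J)-U_{u+h}(y)|\le C\ve t^{-3/2}\big(k+k^2(\ve/\sqrt t)^{3/4}\big).
$$
Use Proposition \ref{OPEN} for $s\ge\ve^2\ell^4$, and $k_s\le n$ for smaller $s$, to see that
$$
\int_0^{t_1}\E k_s\,ds\le C(\sqrt t+\ve\ell^4),\qquad \int_0^{t_1}\E k_s^2\,ds\le C\ell^4.
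$$
As $t>\ve^{3/4}$, both $\ve\ell^4$ and $\ell^4(\ve/\sqrt t)^{3/4}$ are at most $C\sqrt t$. Hence $|\E U_{t-t_1}(Z_{t_1})-U_t(z)|\le C\ve/t$. With \eqref{SECOND} this gives the first assertion, and the second follows by Proposition \ref{LAM}.
\end{proof}

\section{Rate of convergence of the whole flow}\label{WF}
The maps of $\Phi$ are locally constant, so a small error made in one time interval is usually erased in the next. This allows us to concatenate the couplings of Theorem \ref{MAIN}. Recall that \cite[Theorem 7.1]{NT08} asserts weak convergence of the law $\mu^f_A$ of the Poisson flow to the law $\mu_A$ of $\Phi$, for a Skorokhod-type metric $d_D$, as $\rho(f)\to\infty$ and $\lambda(f)\to0$.

\begin{theorem}\label{WHOLE}
There is an absolute constant $C$ with the following property. Any disturbance flow $X$ with $\ve(f)\le\ve\le1/2$ can be coupled with $\Phi$ so that, for all $T\ge1$,
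$$
\PP\Big(\sup_{-T\le s<t\le T}d(X_{ts},\Phi_{ts})>C\ve^{1/7}\sqrt{\log(1/\ve)}\Big)\le CT\ve^{1/7}.
$$
Moreover, the Prokhorov distance between $\mu^f_A$ and $\mu_A$ for the metric $d_D$ is at most $C\ve^{1/7}\log(1/\ve)$.
\end{theorem}

By Proposition \ref{LAM}, one may take $\ve=6\lambda(f)$, with no condition on $\rho(f)$.

\begin{proof}
Set $r=\ve^{1/7}$, and cut the time axis into intervals whose common length lies in $[r^2,2r^2]$ and whose endpoints are multiples of $1/\rho$. Write $X^k$ and $\Phi^k$ for the maps across the $k$th interval. Couple each pair optimally, independently for different $k$, and conjugate each pair by its own independent uniform rotation. This preserves the laws of the two sequences, so the coupling extends to the whole flows by conditioning. Set $d_k=d(X^k,\Phi^k)$. By Theorem \ref{MAIN}, used with time horizon $1$, we have $\E d_k\le C\ve r^{-2}=Cr^5$.

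Set $\omega=C_1r\sqrt\ell$, with $C_1$ a large constant, and consider the following conditions.
\begin{itemize}
\item[(a)] We have $d_k\le r$.
\item[(b)] For both flows, every map from the start of the $k$th interval to a time within it is uniformly within $\omega$ of the identity.
\item[(c)] No value of $\Phi^k$ is within $d_k+d_{k+1}$ of a jump point of $\Phi^{k+1}$.
\end{itemize}
Each fails with probability at most $Cr^3$. For (a) this is Markov's inequality, and for (b) it is \eqref{DISP}. For (c), Proposition \ref{COUNT} shows that both maps have at most $C/r$ steps per period, except with probability $2e^{-1/r}$. When they do, averaging over the rotations bounds the conditional probability of failure by $Cr^{-2}(d_k+d_{k+1})$. Hence, outside an event of probability $CTr$, all three conditions hold for all intervals meeting $[-T,T]$. Suppose that they do.

If $v$ is a value of $\Phi^k$, then (c) gives
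$$
X^{k+1}(v+d_k)\le\Phi^{k+1}(v+d_k+d_{k+1})+d_{k+1}=\Phi^{k+1}(v)+d_{k+1}.
$$
By induction,
$$
X^l\circ\dots\circ X^k(x)\le\Phi^l\circ\dots\circ\Phi^k(x+d_k)+d_l,
$$
and there is a similar lower bound. So $d(X_{ts},\Phi_{ts})\le r$ whenever $s$ and $t$ are endpoints of intervals. By (b) and \eqref{WEAK}, which holds also for $X$, every map between two times in the same interval is uniformly within $2\omega$ of the identity. By \eqref{WEAK} again, moving $s$ and $t$ inwards to the nearest endpoints changes either map by at most $2\omega$ in the metric $d$. Thus $d(X_{ts},\Phi_{ts})\le r+4\omega$ for all $-T\le s<t\le T$.

Take the identity time change in the definition of $d_D$ in \cite[Section 6]{NT08}. Since the map across any bounded interval is a limit of maps across half-open intervals, we find for integers $T$ that $d_D(X,\Phi)$ exceeds the supremum in the statement by at most $2^{2-T}$. The choice $T=\lceil\ell\rceil$ gives the last assertion.
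\end{proof}

\section{Exact rate for the aggregation model}\label{AG}
We allow the same particles as \cite[Section 9]{NT08}. Thus $P$ is closed, connected and simply connected, has diameter $\delta\le1$, and meets $K_0$ only at $1$. Write $c=\log F'(\infty)$ for the capacity. Let $g\in\cD$ be the map which takes $(0,1)$ continuously into itself and satisfies $F(e^{2\pi ig(x)})=e^{2\pi ix}$ there. The \emph{harmonic measure flow} $X$ is the lattice flow with disturbance $g$, and $\rho$, $a$ and $b$ now refer to $g$. By \cite[Proposition 9.3]{NT08},
\begin{equation}\label{RHO}
\delta^{-3}/C\le\rho\le C\delta^{-3}
\end{equation}
for an absolute constant $C$. Set
$$
\gamma=\frac{\rho c^2}{4\pi^2},\qquad q(x)=\frac\delta{\delta+\cd x}.
$$
The lower bounds will come from the fact that distant trajectories have a small negative covariance, close to $-\gamma$.

\begin{proposition}\label{COV}
There is an absolute constant $C$ such that
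$$
\|\tilde g\|\le C\delta,\qquad \gamma\le C\delta,\qquad a\le Cq^{3/4},\qquad |b+\gamma|\le Cq^{7/4}.
$$
In particular $\ve(g)\le C\delta$.
\end{proposition}
\begin{proof}
We may assume that $\delta$ is small. The first bound follows from \eqref{CUBE} and \eqref{RHO}. The function $\log|F(w)/w|$ is bounded and harmonic outside $K_0$. Its boundary values lie in $[0,\delta]$ and vanish off the arc with arguments in $2\pi[g^-(0),g(0)]$. Hence
$$
\log\frac{F(w)}w=\int\frac{w+e^{2\pi iv}}{w-e^{2\pi iv}}\,\mu(dv),
$$
where $\mu$ is a measure on $[-C\delta,C\delta]$ of mass $c$ and density at most $\delta$. So $c\le C\delta^2$ and $\gamma\le C\delta$. On taking $w=e^{2\pi ig(x)}$ we find, when $\cd x$ exceeds a large multiple of $\delta$, that
$$
\tilde g(x)=\frac1{2\pi}\int\cot\pi(g(x)-v)\,\mu(dv)=\frac c{2\pi}\cot\pi x+O\big(\delta^3/\cd x^2\big).
$$
Write $\tilde g=g_1+g_2$, where
$$
g_1(x)=\frac c\pi\sum_{j\ge1}e^{-j\delta}\sin2\pi jx=\frac c{2\pi}\,\frac{\sin2\pi x}{\cosh\delta-\cos2\pi x}.
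$$
Then $|g_1|\le C\delta q$, $|g_1'|\le Cq^2$ and $|g_2|\le C\delta q^2$. Hence
$$
a(x)\le C\delta^{-1}\int_0^1q(z)q(z+x)\,dz\le Cq(x)\log(e/q(x)).
$$
We turn to $b$. By orthogonality,
$$
\rho\int_0^1g_1(z)g_1(z+x)\,dz=\gamma\Big(\frac{\sinh2\delta}{\cosh2\delta-\cos2\pi x}-1\Big)=-\gamma+O(q(x)^2).
$$
The term with two factors $g_2$ is $O(q(x)^2)$. Since $g_1$ is odd, the cross terms add up to
$$
\rho\int_{-1/2}^{1/2}g_2(z)\big(g_1(x+z)-g_1(x-z)\big)dz.
$$
Use the bound on $g_1'$ for $|z|\le\cd x/2$, and the bound on $g_1$ elsewhere, to see that this is $O(q(x)^2\log(e/q(x)))$. The stated bounds follow.
\end{proof}

\begin{theorem}\label{HL}
For every particle of diameter $\delta$, and for $0<t\le T$,
$$
\frac1{8\pi}e^{-\pi^2t}\big(1-e^{-\pi^2\gamma t}\big)-C\delta^{7/4}\le\cW(X_t,\Phi_t)\le C\delta/t.
$$
In particular, for fixed $t>0$ and $c_0>0$, the distance $\cW(X_t,\Phi_t)$ is exactly of order $\delta$ as $\delta\to0$, uniformly over particles with $c\ge c_0\delta^2$. The same holds for the Poisson version of the flow.
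\end{theorem}

The slit $[1,1+\delta]$ has $c=-\log(1-\delta^2/(2+\delta)^2)\ge\delta^2/9$. Capacity is monotone, so the condition holds for every particle containing this slit, including the tangent disc.

\begin{proof}
The upper bound follows from Theorem \ref{MAIN} and Proposition \ref{COV}. For the lower bound, we may assume that $\delta$ is small and that $X$ is the chain associated to $g$, with any step $h\le1/\rho$. This is an $\ve$-chain with $\ve=C\delta$, and $h^{-1}\E D_y^2=2(1-b(y))$. By stationarity,
$$
\E D_y^3=-3\,\E\big(\tilde\xi(0)\tilde\xi(y)D_y\big),
$$
so $h^{-1}|\E D_y^3|\le C\delta q(y)^{3/4}$. Hence, for smooth $\phi$, with everything evaluated at $y$,
\begin{equation}\label{GEN}
|L\phi-(1+\gamma)\phi''|\le C\Big(q^{7/4}|\phi''|+\delta q^{3/4}|\phi'''|+\delta^2\sup_{|y'-y|\le2\ve}|\phi^{(4)}(y')|\Big).
\end{equation}

We use the sine martingale of \cite[Section 4]{NT15}. For $\phi(y)=\sin\pi y$, the right side of \eqref{GEN} is at most $C\delta q^{3/4}$. Start a gap $Y$ from $1/2$, and let $\sigma$ be the first time that $\cd Y\le\eta$. Proposition \ref{OCC}, summed over dyadic $r$, gives $\E\int_0^\sigma q(Y_s)^{3/4}ds\le C\delta^{3/4}$. From time $\sigma$ on, the conditional mean of $\phi(Y)$ is at most $\pi\eta$. Apply Dynkin's formula to $(1-\pi^2(1+\gamma)h)^{-j}\phi(Y_{jh})$, stopped at $\sigma$, to obtain
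$$
\E\sin\pi Y_t=e^{-\pi^2(1+\gamma)t}+O(\delta^{7/4}).
$$
For $\Phi$ the corresponding expectation is $e^{-\pi^2t}$. These are the two means of
$$
\Psi(\psi)=\int_0^1\sin\pi\big(\psi(x+1/2)-\psi(x)\big)dx,
$$
which is $8\pi$-Lipschitz by \eqref{MET}. This gives the lower bound. Finally, if $c\ge c_0\delta^2$, then $\gamma\ge c_0^2\delta/C$ by \eqref{RHO}.
\end{proof}

Proposition \ref{FIN} and Theorem \ref{WHOLE} also apply with $\ve=C\delta$, and give the following forms of \cite[Corollary 9.2 and Theorem 9.1]{NT08}.

\begin{corollary}
Let $\delta\le1/2$. Divide the unit circle into $n$ arcs, and consider the vector of harmonic measures in $K_{\lfloor\rho t\rfloor}$ of these arcs, each taken with the fingers attached to it. For $t\le T$, this vector is within Wasserstein distance $Cn^2\delta$ of the vector of increments of $\Phi_t$ over the arcs. Moreover, the coupling estimate of Theorem \ref{WHOLE} holds for the harmonic measure flow with $\delta$ in place of $\ve$.
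\end{corollary}

Our last result shows that the order $\delta$ cannot be achieved uniformly in time. The negative covariance makes trajectories coalesce slightly too fast. This is detected by counting the steps of the flow maps over many short time intervals, and such counts are stable under small perturbations.

\begin{theorem}\label{NOKMT}
Fix $c_0>0$. If $c\ge c_0\delta^2$ and $\delta$ is sufficiently small, then every coupling of the harmonic measure flow with $\Phi$ satisfies
$$
\PP\Big(\sup_{0\le s<t\le1}d(X_{ts},\Phi_{ts})>\delta^{3/4}\Big)\ge\delta^{6/7}.
$$
\end{theorem}
\begin{proof}
Constants may now depend on $c_0$. We use the chain with $h=1/\rho$ and $\ve=C\delta$. Set $r=1/\lfloor\delta^{-3/4}\rfloor$, and define $\nu_s$ and $\Sigma_s$ from the starting points $r\Z$.

We first compute the Laplace transform of the closing time $\tau$ of a gap started from $r$. Let $\zeta$ be $\delta^{-1/3}$ or $4\delta^{-1/3}$. Set $\mu=\sqrt{\zeta/(1+\gamma)}$ and $\phi(y)=e^{-\mu y}$. For $y\le1/2$ we have $\mu\delta\le q(y)(1+\mu y)$, so \eqref{GEN} gives
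$$
h^{-1}\big|e^{-\zeta h}\E\phi(y+D_y)-\phi(y)\big|\le C\mu^2q(y)^{7/4}.
$$
Let $\sigma$ be the exit time from $(\eta,1/2]$. Proposition \ref{OCC}, summed dyadically, gives
$$
\E_r\int_0^\sigma q(Y_s)^{7/4}ds\le C\delta^{7/4}r^{1/4}.
$$
If $\sigma=\tau$, then $\phi(Y_\sigma)=1-O(\mu\eta)$. Otherwise $\phi(Y_\sigma)\le e^{-\mu/2}$ and, by \eqref{DISP}, we have $\tau-\sigma\ge\delta^{1/6}$ except with a probability smaller than any power of $\delta$. So Dynkin's formula gives
$$
\E e^{-\zeta\tau}=e^{-\mu r}+O(\mu^2\delta^{7/4}r^{1/4}),
$$
and hence
$$
\int_0^\infty e^{-\zeta s}\,\E\nu_s\,ds=\frac{1-\E e^{-\zeta\tau}}{r\zeta}
=\frac1{\sqrt{(1+\gamma)\zeta}}-\frac r{2(1+\gamma)}+O(\delta^{19/16}).
$$
Set $w(s)=\exp(-\delta^{-1/3}s)-\exp(-4\delta^{-1/3}s)$. On subtracting, we obtain
\begin{equation}\label{LAP}
\int_0^\infty w(s)\,\E\nu_s\,ds=\frac{\delta^{1/6}}{2\sqrt{1+\gamma}}+O(\delta^{19/16}).
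\end{equation}

Next, let $N^*_s$ count the jumps of $\Phi_s$ in $[0,1)$ which have height greater than $4r$ and have no other jump within distance $4r$. Apply \eqref{D2} to $\partial_2\partial_4U_s$, with $G(y)=1_{\{y_1<y_2,\,y_3<y_4\}}$ on $A_4$ and $m=1$. This shows, for $s\le1$, that pairs of jumps at $x$ and $x'$ have intensity at most $C\cd{x-x'}s^{-3/2}$. The heights of the jumps are the spacings between jumps of the inverse map, which has the same law. With Proposition \ref{COUNT}, we deduce that
$$
\E N^*_s\ge\chi(s):=(\pi s)^{-1/2}-Cr^2s^{-3/2}.
$$
Set $s_*=\delta^{1/3}\ell^2$. Direct integration gives $\int_{r^2}^{s_*}w\chi\,ds=\delta^{1/6}/2+O(\delta^{4/3})$. Now $\gamma\ge\delta/C$ and $19/16>7/6$, so \eqref{LAP} yields
$$
\int_{r^2}^{s_*}w(s)\big(\chi(s)-\E\nu_s\big)ds\ge\delta^{7/6}/C.
$$
Since $\int_0^\infty w(s)s^{-1/2}ds\le C\delta^{1/6}$, there exists $s\in[r^2,s_*]$ with $\chi(s)-\E\nu_s\ge\delta/(C\sqrt s)$. Round $s$ down to a multiple of $h$. This leaves $\nu_s$ unchanged, and alters $\chi(s)$ by $O(\delta^{3/2}/\sqrt s)$. So we still have
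$$
\E(N^*_s-\nu_s)\ge\delta/(C\sqrt s).
$$

Suppose that $d(X_s,\Phi_s)\le r$ and $\Sigma_s\le r$. If a jump at $x$ is counted by $N^*_s$, then $X_s$ increases by more than $2r$ between two points of $r\Z\cap[x-2r,x+2r]$, so there is an open gap between them. These gaps are distinct for distinct jumps. Hence $N^*_s\le\nu_s$.

Finally, set $M=\lfloor1/s\rfloor$, and let $S$ be the sum of the copies of $N^*_s-\nu_s$ associated to the first $M$ time intervals of length $s$. Then $\E S\ge\delta M/(C\sqrt s)$. In any coupling, $S$ is a difference of two sums of independent variables. By Propositions \ref{COUNT} and \ref{OPEN}, each summand has $L^p$ norm at most $C_p/\sqrt s$. So $\|S-\E S\|_{L^p}\le C_p\sqrt{M/s}$ for $p\ge2$, by the Marcinkiewicz--Zygmund inequality. Write $p_0=\PP(S>0)$. Then
$$
\E S\le\E(S;S>0)\le p_0\,\E S+C_p\sqrt{M/s}\;p_0^{1-1/p}.
$$
So either $p_0\ge1/2$, or
$$
p_0^{1-1/p}\ge\delta\sqrt M/C_p\ge\delta^{5/6}/(C_p\ell).
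$$
Take $p=40$ to obtain $p_0\ge2\delta^{6/7}$ for small $\delta$. If $S>0$, then on some interval either the two maps are at distance greater than $r\ge\delta^{3/4}$, or the closed gaps have total length greater than $r$. By \eqref{CLOSED}, the second alternative has probability at most $M\eta/r^2\le C\delta^2$. The result follows.
\end{proof}

This theorem concerns the uniform distance. It gives no lower bound for the metric $d_D$, which allows a change of time.

\section{Appendix}
We prove Proposition \ref{KER}. For $I\subseteq\{1,\dots,n\}$, call a function $H$ of $(x_i:i\in I)$ \emph{alternating} if it changes sign under every reflection
$$
(x_i,x_k)\mapsto(x_k+j,\,x_i-j),\qquad i,k\in I,\quad i\ne k,\quad j\in\Z.
$$
In terms of the sequence $(x_i:i\in I+n\Z)$, these reflections exchange two entries, together with their translates. An alternating function vanishes whenever two entries are equal. The reflections generate the affine symmetric group, which acts simply transitively on the components of the set where all entries are distinct. So any function on the strictly increasing sequences has a unique alternating extension. The group preserves $\sum_{i\in I}x_i$, so the extension inherits a bound of exponential growth.

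\begin{proposition}\label{ALT}
Every bounded Borel function $G$ of compact support on $A_n$ is the restriction of a sum $\sum_IH_I(x_i:i\in I)$ of alternating Borel functions of at most exponential growth.
\end{proposition}
\begin{proof}
Call a Borel function on $A_n$ \emph{tame} if it grows at most exponentially and vanishes when $y_1$ is sufficiently negative. Suppose that $G'$ is tame and vanishes wherever $\bl(y)<k$. We find alternating functions $H_I$, for $|I|=k$, such that $G'-\sum_{|I|=k}H_I$ is tame and vanishes wherever $\bl(y)\le k$. The result then follows on taking $k=1,\dots,n$ in turn.

Consider pairs $(p,v)$, where $0\le v_1<\dots<v_k<1$ and $p_1<\dots<p_k<p_{k+1}=p_1+n$ are integers. They parametrize the points $y(p,v)\in A_n$ with $k$ blocks, by setting $y_i=v_j$ for $p_j\le i<p_{j+1}$. They also parametrize the choices of a set $I$ of size $k$ and a strictly increasing sequence $(x_i:i\in I+n\Z)$, by setting $x_{p_j}=v_j$. So the family $(H_I:|I|=k)$ is specified by a single function $H(p,v)$. Each $H_I$ vanishes at points of $A_n$ with fewer than $k$ blocks. It vanishes at $y(p,v)$ unless $I+n\Z$ meets each block exactly once. We must therefore solve
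$$
\sum_{p':\ p_j\le p_j'<p_{j+1}\text{ for all }j}H(p',v)=G'(y(p,v)).
$$
In this sum, either $p'=p$ or $p_1'+\dots+p_k'>p_1+\dots+p_k$. Since $y_1=-p_1/n+O(1)$, the right side vanishes when $p_1+\dots+p_k$ is large. Set $H=0$ there, and solve by downward induction on $p_1+\dots+p_k$. Each equation has at most $n^k$ terms, so $H$ grows at most exponentially, and each $H_I$ is tame on $A_n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{KER}]
We define $Q(x,\cdot)$ by induction on $\inv(x)$. If $\inv(x)=0$, then $x\in A_n$ and we take the unit mass at $x$. Otherwise, let $i\ge1$ be least such that $x_i>x_{i+1}$. The blocks containing $i$ and $i+1$ carry values $v>v'$, and are not translates of one another. Obtain $x^0$, $x^1$ and $x^2$ from $x$ by giving these two blocks the values $(v',v)$, $(v,v)$ and $(v',v')$ respectively, and changing their translates accordingly. Set
$$
Q(x,\cdot)=Q(x^1,\cdot)+Q(x^2,\cdot)-Q(x^0,\cdot).
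$$
In the sequence of block values, the first operation exchanges an adjacent inverted pair and the other two delete one of its members, after which equal neighbours are identified. So all three reduce $\inv$, none increases $\bl$, and the last two reduce $\bl$. The bound on $|Q|(x)$ in (i) follows by induction. No operation increases $\max_{j\le i}x_j$ or decreases $\min_{j\ge i}x_j$, for any $i$, and this gives the rest of (i).

Now $\inv(x)$ grows at most linearly in $x$. So, by (i) and dominated convergence, it suffices to prove (ii) and (iii) when $G$ is bounded and of compact support. Every alternating function $H_I$ satisfies
$$
H_I(x)+H_I(x^0)=H_I(x^1)+H_I(x^2).
$$
Indeed, if $I+n\Z$ meets one of the two blocks twice, then all four terms vanish. If it meets each exactly once, then both sides vanish. If it misses one of them, then the two sides consist of the same terms. It follows by induction that $QG=\sum_IH_I$ on all of $\R^n$, where the $H_I$ are given by Proposition \ref{ALT}. So we need only check (ii) and (iii) with $QG$ replaced by one function $H_I$.

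For (ii), condition on $(B^k:k\in S)$. Then $H_I$ is an alternating function of the coordinates in $I\setminus S$. These have the same law under $\Phi$ as under $B$, up to the first time that two of them differ by an integer. The event that this happens by time $u$ contributes nothing to either expectation. Under $\Phi$, this is because the difference then freezes, so $H_I$ vanishes at time $u$. Under $B$, it follows from the strong Markov property and reflection.

For (iii), the function $w\mapsto\E H_I(w+B_u)$ is alternating. Its derivative $\partial_i\partial_k$ is zero unless $i,k\in I$. In that case, the derivative is odd under reflection in each hyperplane $w_i-w_k=j$, $j\in\Z$, and so vanishes there.
\end{proof}

\end{document}
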